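\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\def\cl{\mathit{cl}}

\begin{document}
\title{Short proofs for stable sets and edges in flag spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Chudnovsky and Nevo on the smallest possible size of a maximum stable set in a flag sphere. We also reprove their lower bound on the number of edges, with Euler's formula in place of rigidity theory. All the bounds come out slightly stronger.
\end{abstract}

\section{Introduction}
For a graph $G$, let $\alpha(G)$ be the largest size of a \emph{stable} set, that is, a set of pairwise non-adjacent vertices, and let $\cl(G)$ be the simplicial complex whose faces are the cliques of $G$. If $\cl(G)$ is homeomorphic to the $(d-1)$-dimensional sphere, it is called a \emph{flag $(d-1)$-sphere}. Chudnovsky and Nevo~\cite{CN} introduced the invariant
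$$
\alpha(d,n)=\min\{\alpha(G):\ |V(G)|=n,\ \cl(G)\text{ is a flag $(d-1)$-sphere}\}.
$$
Their main theorem~\cite[Thm.~1.2]{CN} states that for $d\ge4$ and $n\ge 2d$,
\begin{equation}\label{eq:CN}
\frac14\,n^{\frac1{d-2}}\le\alpha(d,n)\le
\Bigl\lceil\frac{\lceil n/\lfloor d/4\rfloor\rceil+1}{6}\Bigr\rceil .
\end{equation}
We prove the following. It implies \eqref{eq:CN}, since $7<4^{d-2}$.

\begin{theorem}\label{thm:main}
For all $d\ge4$ and $n\ge2d$,
$$
\Bigl(\frac n7\Bigr)^{\frac1{d-2}}\le\alpha(d,n)\le
\Bigl\lceil\frac{n}{6\lfloor d/4\rfloor}\Bigr\rceil .
$$
\end{theorem}

Most of the work behind \eqref{eq:CN} goes into the upper bound for $d=4$. In~\cite{CN} a stack of octahedra is completed by additional edges, checked prism by prism to form a sphere, and then modified at both ends to reach every value of $n$. We instead subdivide a matching in the join of two cycles. The result is automatically a flag sphere, and its stable sets are controlled by those of a cycle or a path. Edge subdivision is a standard operation on flag complexes~\cite{LN}, and joins of cycles with one subdivided edge appear in~\cite{AH}.

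The passage to larger $d$ by joins is taken from~\cite{CN}, and so is the idea of proving the lower bound by descending through links. We arrange the descent so that the Four Color Theorem, used in~\cite{CN}, is not needed. Newman~\cite{Newman} noted, for the analogous bound on the chromatic number, that this theorem affects only the constant.

The second result of Chudnovsky and Nevo~\cite[Thm.~1.3]{CN} concerns the number $f_1$ of edges of a flag $(d-1)$-sphere with $n$ vertices. For $n$ large in terms of $d$, they show that $f_1\ge(d+\frac{0.987}{2d+1})n$ if $d\ge6$, and that $f_1\ge(d+\frac{1-\delta}{2d+1})n$ if $d$ is large in terms of $\delta>0$. As $\frac1{d+1}>\frac1{2d+1}$, both statements follow from the next theorem.

\begin{theorem}\label{thm:edges}
For all $d\ge4$, a flag $(d-1)$-sphere with $n$ vertices satisfies
$$
f_1\ge\Bigl(d+\frac1{d+1}\Bigr)n-\binom{d+1}2-2 .
$$
\end{theorem}

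The proof in~\cite{CN} combines Tur\'an's theorem with generic rigidity, the Cone Lemma and the equality case of the Lower Bound Theorem~\cite{Kalai}. Also working with stresses, Novik and Zheng~\cite{NZ} obtained $f_1\ge(d+\frac12-o_d(1))n-\binom{d+1}2$, which is stronger than Theorem~\ref{thm:edges} for large $d$ and $n$. Our proof is a direct count in planar graphs. It grows a vertex set through links, in the spirit of Gromov's combinatorial approach to the Lower Bound Theorem as worked out by Bagchi and Datta~\cite{BD}. What we add is to keep track of the vertices whose neighbors have all been reached.

\textbf{Outline}: Section~\ref{sec:construction} describes the $3$-spheres and proves both halves of Theorem~\ref{thm:main}. Section~\ref{sec:f1} proves Theorem~\ref{thm:edges}.

\section{The construction}\label{sec:construction}
The \emph{join} of disjoint graphs is their union together with all edges between different graphs. To \emph{subdivide} an edge $xy$ means to delete it and add a new vertex adjacent to $x$, to $y$, and to all common neighbors of $x$ and $y$.

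Let $a,b\ge4$ and $0\le c<\min(a,b)$. Start with the join of two cycles $x_1\dots x_a$ and $y_1\dots y_b$. Subdivide the edges $x_1y_1,\dots,x_cy_c$ in this order, and call the new vertices $z_1,\dots,z_c$. Denote the resulting graph by $H_{a,b,c}$, and its three classes of vertices by $X$, $Y$ and $Z$.

The only edges ever deleted are $x_1y_1,\dots,x_cy_c$. So when $x_iy_i$ is subdivided, $x_{i\pm1}$ and $y_{i\pm1}$ are common neighbors of its ends (here $x_0=x_a$ and $y_0=y_b$). Thus
\begin{equation}\label{eq:adj}
z_i\text{ is adjacent to }x_{i-1},\,x_i,\,x_{i+1},\,y_{i-1},\,y_i,\,y_{i+1}.
\end{equation}
In particular, for $i<c$ the vertex $z_i$ is a common neighbor of $x_{i+1}$ and $y_{i+1}$, and so $z_i$ is adjacent to $z_{i+1}$.

\begin{theorem}\label{thm:alphaH}
$\alpha(H_{a,b,c})\le\max(\lfloor a/2\rfloor,\ \lfloor b/2\rfloor,\ \lceil c/2\rceil+1)$.
\end{theorem}
\begin{proof}
By the above, two vertices of $X\cup Z$ are adjacent whenever their subscripts are equal or consecutive modulo $a$. Let $S$ be stable. If $S$ misses $Y$, it follows that $|S|\le\lfloor a/2\rfloor$. Symmetrically, if $S$ misses $X$, then $|S|\le\lfloor b/2\rfloor$.

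Suppose $S$ meets both $X$ and $Y$. The non-edges between $X$ and $Y$ form the matching $x_1y_1,\dots,x_cy_c$, so $S\cap(X\cup Y)=\{x_i,y_i\}$ for some $i\le c$. Then $S\setminus\{y_i\}$ lies in $X\cup Z$, and its subscripts are distinct, pairwise non-consecutive elements of $\{1,\dots,c\}$. Hence $|S|-1\le\lceil c/2\rceil$.
\end{proof}

\begin{observation}\label{obs:sphere}
$\cl(H_{a,b,c})$ is a flag $3$-sphere.
\end{observation}
\begin{proof}
The clique complex of a join of graphs is the join of their clique complexes, so we start with a join of two circles, which is a $3$-sphere. After an edge $xy$ is subdivided by $z$, the cliques avoiding $z$ are the old cliques not containing $\{x,y\}$. The other cliques consist of $z$, at most one of $x,y$, and a clique of common neighbors of $x$ and $y$. These are exactly the faces of the stellar subdivision at $xy$, so the homeomorphism type is unchanged.
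\end{proof}

\begin{theorem}\label{thm:upper}
For all $d\ge4$ and $n\ge2d$, $\alpha(d,n)\le\lceil n/(6\lfloor d/4\rfloor)\rceil$.
\end{theorem}
\begin{proof}
First let $d=4$, and put $m=\lceil n/6\rceil$. Split $n+3$ into three integers $a\ge b\ge c+3$ that differ by at most one. Since $11\le n+3\le3(2m+1)$, we have
$$
4\le b\le a\le 2m+1\qquad\text{and}\qquad 0\le c\le 2m-2 .
$$
The graph $H_{a,b,c}$ has $n$ vertices, and $\alpha(H_{a,b,c})\le m$ by Theorem~\ref{thm:alphaH}. By Observation~\ref{obs:sphere}, this settles the case $d=4$.

In general, write $d=4t+s$ with $0\le s\le3$. Split $n-2s\ge8t$ into $t$ integers, each between $8$ and $\lceil n/t\rceil$. Take the join of the $t$ graphs just constructed with these numbers of vertices, and of $s$ pairs of non-adjacent vertices. This is the graph of a flag $(d-1)$-sphere with $n$ vertices. A stable set lies in a single factor, so its size is at most $\max(2,\lceil\lceil n/t\rceil/6\rceil)=\lceil n/(6t)\rceil$.
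\end{proof}

\begin{remark}
For $d=4$, \cite[Conj.~1.1]{CN} predicts $\alpha(4,n)=\lceil\frac{n+1}6\rceil$. By Theorem~\ref{thm:upper}, this fails for every multiple $n\ge12$ of $6$.
\end{remark}
This does not decide whether $\alpha(4,n)$ is asymptotic to $n/6$. We claim no priority for small examples: the circulant graph $C_{13}(1,5)$ is triangle-free and Gorenstein (see~\cite{NO}), so its complement is the graph of a flag homology $3$-sphere with $13$ vertices and $\alpha=2$.

\medskip
We turn to the lower bound. For a clique $\tau$ of $G$, let $G_\tau$ be the subgraph induced on the common neighbors of $\tau$, so that $\cl(G_\tau)$ is the link of $\tau$. In the rest of the paper we use two standard facts about a flag $(d-1)$-sphere $\cl(G)$ with $d\ge4$.
\begin{itemize}
\item[(F1)] All facets (maximal cliques) have $d$ vertices. Every clique of size $d-1$ lies in exactly two facets, which we call \emph{adjacent}. Any two facets are connected by a sequence of adjacent facets.
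\item[(F2)] If $|\tau|=d-3$, then $\cl(G_\tau)$ is a flag $2$-sphere. Hence $G_\tau$ is planar, has $3|V(G_\tau)|-6$ edges, and is $4$-connected.
\end{itemize}
For (F2), recall that links in a triangulated sphere are homology spheres, and in dimension two these are spheres. A minimal separating set in a triangulated $2$-sphere induces a cycle. In the flag case every $3$-cycle bounds a face and so does not separate, which gives $4$-connectivity (see also~\cite{Ath}).

\begin{theorem}\label{thm:lower}
If $d\ge4$ and $\cl(G)$ is a flag $(d-1)$-sphere with $n$ vertices, then $n<7\alpha(G)^{d-2}$.
\end{theorem}
\begin{proof}
Put $\alpha=\alpha(G)$. As $G$ is not complete, $\alpha\ge2$. Let $n_j$ be the maximum of $|V(G_\tau)|$ over cliques $\tau$ of size $j$; thus $n_0=n$. Every planar graph has a vertex of degree at most $5$, so (F2) and a greedy choice give $n_{d-3}\le6\alpha$.

Now let $|\tau|=j<d-3$, and let $I$ be a maximal stable set of $G_\tau$. Each vertex of $G_\tau$ lies in $I$ or in $G_{\tau\cup\{v\}}$ for some $v\in I$. Hence $n_j\le\alpha(n_{j+1}+1)$, and so $n_j+2\le\alpha(n_{j+1}+2)$. Iterating, we get $n+2\le\alpha^{d-3}(6\alpha+2)\le7\alpha^{d-2}$.
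\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{A lower bound on $f_1$}\label{sec:f1}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $G$ be the graph of the sphere. For $S\subseteq V(G)$, call a vertex of $S$ \emph{interior} if all its neighbors are in $S$. Let $i(S)$ be the number of interior vertices, let $e(S)$ be the number of edges with both ends in $S$, and put
$$
\Phi(S)=e(S)-d|S|-\frac{i(S)}{d+1}.
$$
Fix adjacent facets $F_0,F_1$. Their union has $d+1$ vertices and $\binom{d+1}2-1$ edges, so $\Phi(F_0\cup F_1)\ge-\binom{d+1}2-2$. The theorem asserts the same inequality for $\Phi(V(G))$. It therefore suffices to show that every $S$ with $F_0\cup F_1\subseteq S\ne V(G)$ can be enlarged without decreasing $\Phi$.

By (F1), we can continue $F_0,F_1$ to a sequence of adjacent facets $F_0,\dots,F_k$ in which only $F_k$ is not contained in $S$. The last three facets share at least $d-2$ vertices. Let $\tau$ consist of $d-3$ of them, and put $M=G_\tau$. Then $\tau\subseteq S$, and $M$ has at least four vertices in $S$ (from $F_{k-2}\cup F_{k-1}$) and at least one outside $S$ (from $F_k$).

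Let $C$ be the vertex set of a component of $M\setminus S$, and let $B\subseteq S$ be the set of vertices of $M\setminus C$ with a neighbor in $C$. Either $B=V(M)\cap S$, or $B$ separates $M$. In both cases $|B|\ge4$, by (F2). Call an edge \emph{extra} if it joins $C$ to $S\setminus(\tau\cup V(M))$, and let $r$ be the number of extra edges. We compare $S$ with $S\cup C$.

First we count edges. Suppose $M$ has $m$ vertices, and $q$ of its edges meet $C$. Contracting $C$ to a single vertex yields a simple planar graph with $m-|C|+1\ge5$ vertices and $3m-6-q+|B|$ edges. By Euler's formula the latter number is at most $3(m-|C|+1)-6$, so $q\ge3|C|+|B|-3$. Adding the $(d-3)|C|$ edges between $C$ and $\tau$, and the extra edges, we get
\begin{equation}\label{eq:e}
e(S\cup C)-e(S)\ge d|C|+|B|-3+r .
\end{equation}

Next, let $v$ be interior to $S\cup C$ but not to $S$. If $v\in S$, then $v$ has a neighbor in $C$, so $v$ lies in $\tau\cup B$ or is an end of an extra edge. If $v\in C$, choose a facet $F\supseteq\tau\cup\{v\}$ and a vertex $u\in\tau$. The other facet containing $F\setminus\{u\}$ has a vertex $w\notin F$. This vertex is adjacent to $v$ but not to $u$, since $F$ is a maximal clique. So $w\notin\tau\cup V(M)$, and since $v$ is interior, $vw$ is an extra edge. Consequently
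\begin{equation}\label{eq:i}
i(S\cup C)-i(S)\le d-3+|B|+2r .
\end{equation}
From \eqref{eq:e} and \eqref{eq:i} we obtain
$$
\Phi(S\cup C)-\Phi(S)\ge\frac{d\,(|B|-4)+(d-1)\,r}{d+1}\ge0,
$$
as required.
\end{proof}

\end{document}
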